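\documentclass[11pt,letterpaper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\SetEndCharOfAlgoLine{}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\definecolor{light-gray}{gray}{0.925}
\newmdtheoremenv[linewidth=2pt,backgroundcolor=light-gray,linecolor=light-gray]{result}{Theorem}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Scheduling on Related Machines with Communication Delay:\\ A Short Combinatorial Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit makespan minimization for precedence-constrained jobs on $m$ related machines, where a result takes time $\rho$ to travel between machines and jobs may be duplicated. Maiti, Rajaraman, Stalfa, Svitkina, and Vijayaraghavan rounded a linear program to obtain a schedule of makespan $O(\log m\log\rho/\log\log\rho)(\OPT+\rho)$. We give a short, self-contained proof of their theorem that uses no linear programming. Jobs are promoted to faster machines until two simple timing conditions can be met within $O(\OPT)$ time. They are then gathered greedily into batches, and the batches are list scheduled. The same proof gives the bound $O(\log m+\log\rho)(\OPT+\rho)$.
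\end{abstract}

\section{Introduction}

A large computation, such as the training of a neural network, is usually spread over devices of different speeds. Its jobs depend on one another, and a result produced on one device reaches the others only after a delay. A device that needs this result can wait for it or recompute it. Waiting lengthens the critical path and recomputing adds load, so a scheduler must trade one against the other while also deciding which jobs deserve the fast devices.

Maiti, Rajaraman, Stalfa, Svitkina, and Vijayaraghavan~\cite{MRSSV} gave the first approximation algorithm for this problem with arbitrary job sizes, arbitrary speeds, and a fixed delay $\rho$. Their main theorem states that a schedule of makespan $O(\log m\log\rho/\log\log\rho)(\OPT+\rho)$ can be found in polynomial time. To our knowledge, theirs is the only earlier proof of this bound. The purpose of this paper is to give a simpler one.

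\subsection{Our results and techniques}

\paragraph{Approximation algorithm for makespan.}
We prove the following strengthening of the main theorem of~\cite{MRSSV}.

\begin{result}[Makespan approximation]
For every integer $\eta\ge2$, a deterministic polynomial time algorithm finds a schedule of makespan $O(\eta\log m+\log_\eta\rho)(\OPT+\rho)$. In particular, it achieves makespan $O(\log m\log\rho/\log\log\rho)(\OPT+\rho)$ for a suitable $\eta$.
\end{result}

\noindent
Taking $\eta=2$ gives the factor $O(\log m+\log\rho)$. Appendix~\ref{sec:coarse} shows that $\log m$ can be lowered to $\log m/\log\log m$.

\paragraph{What is simpler.}
The proof in~\cite{MRSSV} removes slow machines by transforming schedules, solves a linear program with up to $\Theta(n^2m)$ variables, and rounds it. An event-driven scheduler then decides duplication and timing together. The analysis establishes invariants of this scheduler and counts three kinds of phases, using two auxiliary linear programs and a nested induction.

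We need none of these steps. We describe a schedule by one speed and one start time per job, subject to two inequalities. Good speeds are found by a greedy process, analyzed with a single potential. All duplication is settled before anything is placed on a machine, so the last step is ordinary list scheduling. The proof consists of five short lemmas and relies on no outside scheduling result.

\subsection{Related work}

\paragraph{Related machines without delays.}
Building on Graham~\cite{Graham}, Chudak and Shmoys~\cite{CS} obtained an $O(\log m)$-approximation. We use their speed groups, their measure of load, their way of charging very slow machines to the fastest one, and their list scheduling argument. List scheduling with time lags is also standard~\cite{MQS}. Chekuri and Bender~\cite{CB} matched the $O(\log m)$ bound combinatorially, by a chain decomposition different from our method. Li~\cite{Li} reached $O(\log m/\log\log m)$ with coarser groups.

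\paragraph{Communication delays.}
Papadimitriou and Yannakakis~\cite{PY} handled an unlimited number of identical machines by a recursion for earliest start times, of which ours is a variant. Lep\`ere and Rapine~\cite{LR} obtained the factor $O(\log\rho/\log\log\rho)$ for unit jobs on $m$ identical machines; see~\cite{LPSVW} for a near-linear time version. Our batching rule is theirs, in the weighted form used in~\cite{MRSSV}. From~\cite{MRSSV} we also take the division into bands, the idea of bounding the size of a job's recent predecessors, and the rule that a job is copied only to groups of no smaller capacity. Rajaraman, Stalfa, and Yang~\cite{RSY} treat non-uniform delays, with larger polylogarithmic factors, by a linear program that accounts for the load of duplicates. Our condition~\eqref{P2} is in the same spirit. For schedules without duplication see~\cite{DKRTZ1,DKRTZ2}.

\paragraph{Time-cost tradeoffs.}
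Choosing speeds so as to balance length against load is a time-cost tradeoff problem. Skutella~\cite{Sku} gave LP-based bicriteria algorithms for such problems, and these were combined with list scheduling in~\cite{LTW}. Our budget-raising process follows Bar-Yehuda and Even~\cite{BE}, whose method was applied to critical paths in~\cite{DHVW}; see also~\cite{DHV}. The ingredients we believe to be new are condition~\eqref{P2} and the averaged critical path of Lemma~\ref{lem:blame}, which lets this method cope with communication delay.

\section{Problem formulation and notation}

An instance consists of a set $V$ of $n$ jobs with a strict partial order $\prec$, a set of $m\ge2$ machines, and a delay $\rho>0$. Job $v$ has size $p_v$, machine $i$ has speed $s_i$, and running $v$ on $i$ takes time $p_v/s_i$. As in~\cite{MRSSV}, the smallest size and the largest speed both equal $1$. We write $A_v=\{u:u\prec v\}$ for the set of predecessors of $v$. For a vector $x$ indexed by jobs, $x(U)=\sum_{u\in U}x_u$, and $\e_u$ is the unit vector of job $u$.

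A \emph{schedule} runs one or more copies of each job without preemption, and each machine runs one copy at a time. A copy of $v$ may start on machine $i$ at time $t$ only if every $u\prec v$ has a copy that finishes on $i$ by time $t$, or elsewhere by time $t-\rho$. The \emph{makespan} is the last finishing time, and $\OPT$ is its minimum.

Logarithms are to base $2$ unless indicated. Inside approximation factors, $\rho$ stands for $\max\{\rho,4\}$.

\section{Overview of the results and techniques}

\paragraph{The relaxation.}
Consider the first copy of a job $v$ in an optimal schedule, and the predecessors of $v$ that first started less than $\rho$ earlier. All of them must be run on the machine of $v$ within time $\rho$. Hence \emph{each of these predecessors} has a copy on a machine fast enough to run the whole set in time $\rho$. We record this by crediting every job with the speed of its fastest copy.

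The corresponding constraint in~\cite{MRSSV} refers to the speed of $v$ alone. Predecessors may then belong to other groups that must be served first, and the number of rounds is multiplied by the number of groups. With our condition, a set of recent predecessors can go to the group of any of its members, and all groups are served in the same rounds.

\paragraph{Group assignment.}
Every job starts in the group where it adds the least load, and we compute the earliest start times that the relaxation allows. We then distribute blame for the resulting length among the jobs. Jobs that are already as fast as in the optimum receive only $O(\OPT)$ blame. So while the length is too large, paying for promotions in proportion to blame moves us toward the optimum.

\paragraph{Computing the schedule.}
We cut the start times into $O(1+\OPT/\rho)$ bands of width $\rho$. Each band is covered by batches in $O(1+\log_\eta\rho)$ rounds, at the cost of a factor $\eta$ in load. List scheduling pays for the load once and pays $O(\rho)$ per round. These are the two terms of the theorem.

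\section{Approximation Algorithm for Makespan Minimization}

\subsection{A Combinatorial Relaxation}

For $k=1,\dots,\lceil\log m\rceil$, let $\Gamma_k=\{i:2^{-k}<s_i\le2^{1-k}\}$. The nonempty sets $\Gamma_k$ are the \emph{groups}, and $K\le\lceil\log m\rceil$ is their number. Group $k$ has \emph{nominal speed} $\bar s_k=2^{1-k}$ and \emph{capacity} $c_k=\sum_{i\in\Gamma_k}s_i$. Group $1$ is the fastest. A machine in no group has speed at most $1/m$, so such machines have total speed at most $1\le c_1$.

An \emph{assignment} $\kappa$ maps each job to a group. We write $s(v)=\bar s_{\kappa(v)}$ and $d(v)=p_v/s(v)$ for the resulting speed and duration of $v$.

\begin{definition}
Given times $t\in\mathbb R_{\ge0}^V$, the \emph{window} of $v$ is $W_v=\{u\prec v:t_u>t_v-\rho\}$. A pair $(\kappa,t)$ is a \emph{plan} if, for every job $v$,
\begin{align}
t_v&\ge t_u+d(u) &&\text{for all }u\prec v, \tag{P1}\label{P1}\\
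p(W_v)&\le2\rho\,s(w) &&\text{for all }w\in W_v. \tag{P2}\label{P2}
\end{align}
Its \emph{length} is $\ell=\max_v\,(t_v+d(v))$ and its \emph{load} is $\Lambda=\sum_v p_v/c_{\kappa(v)}$.
\end{definition}

\begin{lemma}[{\bf An optimal schedule yields a plan}]\label{lem:opt}
There is a plan $(\kappa^*,t^*)$ of length $\ell^*\le\OPT$ and load $\Lambda^*\le(K+1)\OPT$ in which $p(W^*_v)\le\rho\,s^*(w)$ for all $v$ and all $w\in W_v^*$. (Starred symbols refer to this plan.)
\end{lemma}

\begin{proof}
Let $k(i)$ be the group of machine $i$, with $k(i)=1$ if $i$ is in no group. In an optimal schedule, let $t^*_v$ be the earliest start of a copy of $v$, and let $\kappa^*(v)=k(i)$ for a fastest machine $i$ that runs $v$. Machine $i$ processes total size at most $s_i\OPT$, so
\[
\Lambda^*\le\OPT\sum_i s_i/c_{k(i)}\le(K+1)\OPT .
\]
Every machine that runs $u$ has speed at most $s^*(u)$, so no copy of $u$ finishes before $t_u^*+d^*(u)$. This gives~\eqref{P1} and $\ell^*\le\OPT$.

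Finally, let $i$ be a machine that starts $v$ at time $t_v^*$. No copy of a job in $W_v^*$ starts by time $t_v^*-\rho$. Each of these jobs must therefore run on $i$ within the interval $(t_v^*-\rho,t_v^*]$. Hence $p(W_v^*)\le\rho s_i\le\rho\,s^*(w)$ for every $w\in W_v^*$.
\end{proof}

\subsection{Assigning Jobs to Groups}

We fix the plan $(\kappa^*,t^*)$ for the analysis; the algorithm does not know it. Given an assignment $\kappa$, let $F=\{v:s(v)\ge s^*(v)\}$ be the set of jobs that are already fast enough.

\begin{lemma}[{\bf Distributing the blame}]\label{lem:blame}
Given $\kappa$, we can compute in polynomial time a plan $(\kappa,t)$, of length $\ell$, and a vector $b\in\mathbb R^V_{\ge0}$ such that $b(V)\ge\ell$ and $b(F)\le3\OPT$.
\end{lemma}

\begin{proof}
Taking the jobs in topological order, let $t_v$ be the least nonnegative number for which~\eqref{P1} and~\eqref{P2} hold at $v$. This minimum exists, and it is either $0$ or of the form $t_u+d(u)$ or $t_u+\rho$ with $u\prec v$. Along the way we construct vectors $b^v\ge0$ with
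\begin{equation}\label{eq:inv}
b^v(V)\ge t_v\qquad\text{and}\qquad b^v(F)\le3t_v^*.
\end{equation}

If $t_v=0$, set $b^v=0$. If $t_v=t_u+d(u)$ for some $u\prec v$, set $b^v=b^u+d(u)\e_u$. Then $b^v(V)\ge t_v$. Since $u\in F$ implies $d(u)\le d^*(u)$, we also have $b^v(F)\le3t_u^*+d^*(u)\le3t_v^*$.

In the remaining case, \eqref{P2} fails when $t_v$ is decreased slightly. That is, the set $U=\{u\prec v:t_u\ge t_v-\rho\}$ contains a job $w$ with $p(U)>2\rho\,s(w)$. Let $x$ be the random job that equals $w$ with probability $1/3$, and is otherwise drawn from $U$ with probability proportional to size. Set
\[
b^v=\E[b^x]+\rho\,\e_w .
\]
Then $b^v(V)\ge\E[t_x]+\rho\ge t_v$. As $x\prec v$, we always have $t_x^*\le t_v^*$. So if $w\notin F$, then $b^v(F)\le3\E[t_x^*]\le3t_v^*$.

Suppose that $w\in F$. We claim that $\Pr[x\notin W_v^*]\ge1/3$. This is clear if $w\notin W_v^*$. If $w\in W_v^*$, then Lemma~\ref{lem:opt} gives
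\[
p(W_v^*)\le\rho\,s^*(w)\le\rho\,s(w)<p(U)/2,
\]
so the probability is at least $\frac23\cdot\frac12$. Now $x\notin W_v^*$ means that $t_x^*\le t_v^*-\rho$. Hence $\E[t_x^*]\le t_v^*-\rho/3$ and $b^v(F)\le3\E[t_x^*]+\rho\le3t_v^*$. This proves~\eqref{eq:inv}.

To finish, choose $v$ with $t_v+d(v)=\ell$ and put $b=b^v+d(v)\e_v$. Then $b(V)\ge\ell$ and $b(F)\le3t_v^*+d^*(v)\le3\OPT$.
\end{proof}

We regard $p_v/c_k$ as the price of group $k$ for job $v$. In Algorithm~\ref{alg:assign}, each job has a budget $y_v$ and takes the fastest group it can afford.

\begin{algorithm}[ht]
$y_v\leftarrow\min_k p_v/c_k$ for every job $v$\;
\While{true}{
  $\kappa(v)\leftarrow$ the fastest group $k$ with $p_v/c_k\le y_v$, for every job $v$\;
  compute $t$ and $b$ by Lemma~\ref{lem:blame}, and record the plan $(\kappa,t)$\;
  \lIf{$\kappa(v)=1$ for every $v$ with $b_v>0$}{stop}
  $y\leftarrow y+\lambda b$, for the least $\lambda>0$ that lets some job afford a faster group\label{line:raise}\;
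}
\caption{Group Assignment by Raising Budgets}\label{alg:assign}
\end{algorithm}

\begin{lemma}[{\bf Some recorded plan is good}]\label{lem:assign}
Algorithm~\ref{alg:assign} records at most $nK$ plans. One of them has length at most $6\OPT$ and load at most $2(K+1)\OPT$.
\end{lemma}

\begin{proof}
Each execution of line~\ref{line:raise} promotes a job, and no job is ever demoted, so there are at most $n(K-1)+1\le nK$ iterations. In the last one $b$ is supported on $F$, so $b(V)\le3\OPT$. We may thus consider the first iteration with $b(V)\le6\OPT$. Its plan has length at most $6\OPT$.

Let $y_v^*=p_v/c_{\kappa^*(v)}$. We show that no earlier iteration increases $\|y-y^*\|_1$. A job $v\notin F$ cannot afford the faster group $\kappa^*(v)$, so $y_v<y_v^*$, and by the choice of $\lambda$ its budget does not pass $y_v^*$ in line~\ref{line:raise}. Thus $|y_v-y_v^*|$ falls by $\lambda b_v$ for $v\notin F$, and it rises by at most $\lambda b_v$ for $v\in F$. The total change is negative because $b(F)\le3\OPT<b(V)/2$.

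Initially $0\le y\le y^*$. Hence $\|y-y^*\|_1\le\|y^*\|_1$ holds in the chosen iteration, whose load is therefore at most $\|y\|_1\le2\|y^*\|_1=2\Lambda^*$.
\end{proof}

\subsection{Computing the Schedule}\label{sec:schedule}

Fix a plan $(\kappa,t)$. For an integer $r\ge0$, \emph{band} $r$ is the set of jobs $v$ with $t_v\in[r\rho,(r+1)\rho)$. Let $L$ be the least nonnegative integer with $\eta^L>2\rho$. Algorithm~\ref{alg:batch} covers each band in $L+1$ \emph{rounds} by possibly overlapping sets called \emph{batches}. A job is \emph{uncovered} until the moment it is first put in a batch.

\begin{algorithm}[ht]
\ForEach{nonempty band $Q$, in increasing order}{
  \For{rounds $1,\dots,L$}{
    $R\leftarrow$ the set of uncovered jobs of $Q$\;
    \ForEach{$v\in Q$}{
      $B\leftarrow A_v\cap R$; \ $N\leftarrow$ the set of jobs of $B$ that are still uncovered\;
      \lIf{$B\neq\varnothing$ and $p(N)\ge p(B)/\eta$}{make $B$ a batch}
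    }
  }
  in round $L+1$, make $\{v\}$ a batch for each uncovered $v\in Q$\;
}
\caption{Forming Batches}\label{alg:batch}
\end{algorithm}

For a batch $B$, let $\kappa(B)$ be a group of largest capacity among $\{\kappa(u):u\in B\}$, and let $d(B)=p(B)/\bar s_{\kappa(B)}$. Rounds of all bands are ordered as they are executed. We write $B'\to B$ if $B'$ comes from an earlier round than $B$ and contains a predecessor of a job of $B$.

\begin{lemma}[{\bf Properties of batches}]\label{lem:batch}
The batches satisfy the following.
\begin{enumerate}
\item[(a)] Each predecessor of a job of a batch $B$ lies in $B$ or in a batch $B'\to B$.
\item[(b)] Each batch $B$ is a single job or has $d(B)\le2\rho$.
\item[(c)] $\sum_B p(B)/c_{\kappa(B)}\le\eta\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a job $v$ in band $Q$ we have $A_v\cap Q\subseteq W_v$. By~\eqref{P1}, the other predecessors of $v$ lie in earlier bands.

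(a) If $B=A_v\cap R$, then a predecessor of a job of $B$ belongs to $A_v$. It is either in $R$, and so in $B$, or was covered in an earlier round. For round $L+1$, consider the total size of the uncovered predecessors of any $v\in Q$. When work on $Q$ begins, this is at most $2\rho$ by~\eqref{P2}. Each of the first $L$ rounds shrinks it by a factor of at least $\eta$, since either $A_v\cap R$ becomes a batch or its uncovered part already has size at most $p(A_v\cap R)/\eta$. After $L$ rounds it is less than $1$, so all predecessors of $v$ are covered.

(b) If $B=A_v\cap R$, then $B\subseteq W_v$ and $\kappa(B)=\kappa(w)$ for some $w\in B$. By~\eqref{P2}, $d(B)\le p(W_v)/s(w)\le2\rho$.

(c) Let $N$ be the set of jobs first covered by $B$. Then
\[
p(B)/c_{\kappa(B)}\le\eta\,p(N)/c_{\kappa(B)}\le\eta\sum_{u\in N}p_u/c_{\kappa(u)} .
\]
The sets $N$ partition $V$, so summing over all batches gives the claim.
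\end{proof}

We now list schedule the batches. A batch $B$ becomes \emph{ready} $\rho$ time after the last batch $B'\to B$ finishes, or at time $0$ if there is no such batch. Whenever a machine of $\Gamma_k$ is free and an unstarted batch $B$ with $\kappa(B)=k$ is ready, the machine runs the jobs of $B$ consecutively in topological order. The relation $\to$ is acyclic, so every batch is run, and the schedule is valid by Lemma~\ref{lem:batch}(a). (If a machine receives several copies of a job, all but the first may be deleted afterwards.)

\subsection{Analysis}

\begin{lemma}[{\bf List scheduling bound}]\label{lem:list}
The schedule built from a plan of length $\ell$ and load $\Lambda$ has makespan at most $\eta\Lambda+2\ell+5(L+1)(\ell+\rho)$.
\end{lemma}

\begin{proof}
Start from the batch that finishes last, and for as long as possible step from the current batch $B$ to the last-finishing batch $B'\to B$. This produces a chain $B_1\to\dots\to B_h$ with at most one batch from each round, so $h\le(L+1)(\ell/\rho+1)$. The makespan is the sum of $h-1$ delays of length $\rho$, the time the $B_j$ spend ready but waiting, and the time they spend running.

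While a ready batch waits, all machines of its group are busy. A fully busy group $k$ processes size $c_k$ per unit time, so it is fully busy for time at most $\sum_{B:\kappa(B)=k}p(B)/c_k$. By Lemma~\ref{lem:batch}(c), the total waiting time is at most $\eta\Lambda$.

To bound the running time, let $a_j=r\rho$ if $B_j$ lies in band $r$, and let $a_{h+1}=\ell$. Then $0\le a_1\le\dots\le a_{h+1}$. Suppose that $B_j=\{v\}$. If $j<h$, then $v$ precedes a job of $B_{j+1}$. So by~\eqref{P1}, or by the definition of $\ell$ if $j=h$,
\begin{equation}\label{eq:single}
a_j+d(B_j)\le t_v+d(v)\le a_{j+1}+\rho .
\end{equation}
Together with Lemma~\ref{lem:batch}(b), this gives $d(B_j)\le a_{j+1}-a_j+2\rho$ for every $j$. A machine in a group has at least half the nominal speed, so the total running time is at most $2\sum_jd(B_j)\le2\ell+4h\rho$. Adding the three parts gives at most $\eta\Lambda+2\ell+5h\rho$.
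\end{proof}

\begin{theorem}[{\bf Makespan approximation}]\label{thm:main}
For every integer $\eta\ge2$, a deterministic polynomial time algorithm finds a schedule of makespan $O(\eta\log m+\log_\eta\rho)(\OPT+\rho)$. In particular, it achieves makespan $O(\log m\log\rho/\log\log\rho)(\OPT+\rho)$ for a suitable $\eta$.
\end{theorem}

\begin{proof}
Convert each plan recorded by Algorithm~\ref{alg:assign} into a schedule as in Section~\ref{sec:schedule}, and output the shortest. By Lemmas~\ref{lem:assign} and~\ref{lem:list}, its makespan is at most
\[
2\eta(K+1)\OPT+12\,\OPT+5(L+1)(6\,\OPT+\rho)=O(\eta K+\log_\eta\rho)(\OPT+\rho).
\]
Recall that $K\le\lceil\log m\rceil$. For $\eta=\lceil\sqrt{\log\rho}\,\rceil$, both $\eta$ and $\log_\eta\rho$ are $O(\log\rho/\log\log\rho)$, which gives the second claim.

There are at most $nK$ plans. Each has at most $n$ nonempty bands, and at most $n$ batches since every batch covers a new job. So the number of arithmetic operations is polynomial. The numbers also have polynomial length. Each $b$ is computed from $\kappa$ and the input alone, by at most $n$ averaging steps whose weights are given by sums of job sizes. The successive values of $\lambda$ solve a triangular linear system whose data are entries of these vectors and prices.
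\end{proof}

For identical machines $K=1$, so the proof also recovers the factor $O(\log\rho/\log\log\rho)$ obtained in~\cite{LR} for unit jobs and in~\cite{MRSSV} for arbitrary sizes.

\section{Open Problems}

Our bound still multiplies the number of groups by the duplication parameter $\eta$. Can the factor $O(\log m/\log\log m+\log\rho/\log\log\rho)$ be achieved for all $m$ and $\rho$? It would also be of interest to know whether Algorithm~\ref{alg:assign} has a near-linear time variant, in the manner of~\cite{LPSVW}, and whether it can replace the linear program of~\cite{RSY} for non-uniform delays.

\appendix

\section{Coarser Speed Groups}\label{sec:coarse}

This appendix is not needed for Theorem~\ref{thm:main}. The authors of~\cite{MRSSV} note that their analysis does not benefit from the coarser groups of Li~\cite{Li}. Ours does.

\begin{lemma}[{\bf Improved dependence on $\pmb m$}]
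For $m\ge4$, the factor in Theorem~\ref{thm:main} can be improved to $O(\eta\log m/\log\log m+\log_\eta\rho)$.
\end{lemma}

\begin{proof}
Let $\gamma=\lceil\sqrt{\log m}\,\rceil$. For $k=1,\dots,\lceil\log_\gamma m\rceil$, redefine $\Gamma_k=\{i:\gamma^{-k}<s_i\le\gamma^{1-k}\}$ and $\bar s_k=\gamma^{1-k}$. The only step affected is the running time of the chain in Lemma~\ref{lem:list}, which is now at most $\gamma\sum_jd(B_j)$.

By the proof of Lemma~\ref{lem:batch}(a), a batch $B=A_v\cap R$ from round $q\le L$ of its band has $p(B)\le p(W_v)/\eta^{q-1}$. Hence $d(B)\le2\rho/2^{q-1}$ by~\eqref{P2}, and such batches contribute at most $4\rho$ per band to $\sum_jd(B_j)$. The chain has at most one other batch per band, and~\eqref{eq:single} applies to it. Thus $\sum_jd(B_j)\le\ell+5\rho(\ell/\rho+1)$, and the makespan is at most $\eta\Lambda+(6\gamma+L+1)(\ell+\rho)$. Both $\gamma$ and $K$ are $O(\log m/\log\log m)$, so the claim follows from Lemma~\ref{lem:assign}.
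\end{proof}

\end{document}
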